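\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\newcommand{\ms}{\medskip}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathcal H}
\newcommand{\sm}{\setminus}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Dahlberg's theorem in codimension larger than one]{A short proof of Dahlberg's theorem in codimension larger than one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\ms\noindent{\bf Abstract.}
David, Feneuil and Mayboroda proved that their harmonic measure on a small Lipschitz graph of dimension $d<n-1$ in $\R^n$ is given by an $A_\infty$ weight. We deduce this from a Jensen-type inequality for positive solutions, which is proved by integrating by parts and completing a square. The argument works for any Lipschitz constant. It uses no square function estimate for solutions, no Green function, and no $\alpha$-numbers. Its tools are Plancherel's theorem and the interior Harnack inequality.

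\ms\noindent{\bf R\'esum\'e en Fran\c cais.}
Nous donnons une preuve courte du th\'eor\`eme de Dahlberg en grande codimension, d\^u \`a David, Feneuil et Mayboroda. Elle repose sur une in\'egalit\'e de type Jensen pour les solutions positives et vaut pour tout graphe lipschitzien.

\ms\noindent{\bf Key words/Mots cl\'es.}
Degenerate elliptic measure, Lipschitz graphs, $A_\infty$ weights, Jensen's inequality /
Mesure elliptique d\'eg\'en\'er\'ee, graphes lipschitziens, poids $A_\infty$, in\'egalit\'e de Jensen.

\tableofcontents

\section{Introduction}
\label{S1}

The regularity of harmonic measure is closely tied to the rectifiability of the boundary. In $\R^n$ the basic result is Dahlberg's theorem \cite{Da}: on a Lipschitz graph of dimension $n-1$, harmonic measure is the product of surface measure by a Muckenhoupt $A_\infty$ weight. Graphs of smaller dimension are polar for the Laplacian. David, Feneuil and Mayboroda \cite{DFM1} replaced the Laplacian with an operator whose coefficients blow up at the boundary, and obtained the analogue of Dahlberg's theorem for graphs with a small Lipschitz constant. Their harmonic measure is constructed in \cite{DFM2}, and the details of the $A_\infty$ theorem are in \cite{DFM3}. The theorem was then extended to uniformly rectifiable sets by David and Mayboroda \cite{DM} and by Feneuil \cite{Fe}.

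Feneuil's proof is the simplest that we know of, even for graphs. It avoids the delicate change of variables of \cite{DFM3}, and has three parts. The first is a Carleson estimate for the Newtonian field of the boundary measure, derived from Tolsa's theorem on $\alpha$-numbers \cite{To}. The second is a Carleson estimate for the gradients of bounded solutions. The third, which is quoted, is the theorem that this last estimate implies $A_\infty$ \cite{KKiPT}, \cite{DFM3}. That theorem is proved by building oscillating solutions from good $\epsilon$-covers, and it rests on the non-degeneracy, doubling and change of pole properties of harmonic measure.

In this note we replace the last two parts with a single short computation. For graphs we also obtain the first part directly from Plancherel's theorem.

\ms
Let $1\le d<n-1$ be integers, let $\Gamma$ be the graph of a $\Lambda$-Lipschitz function $F:\R^d\to\R^{n-d}$, and put $\Omega=\R^n\sm\Gamma$. Let $\sigma$ be $\H^d_{|\Gamma}$, or any Borel measure on $\Gamma$ such that
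\begin{equation}\label{AR}
C_0^{-1}r^d\le\sigma(B(\zeta,r))\le C_0r^d\quad\text{for }\zeta\in\Gamma\text{ and }r>0.
\end{equation}
Fix $\alpha>0$. The operator of \cite{DFM1} is
\begin{equation}\label{defL}
L=\dv D^{d+1-n}\nabla,\qquad D(z)=\Big\{\int_\Gamma|z-\zeta|^{-d-\alpha}d\sigma(\zeta)\Big\}^{-1/\alpha}.
\end{equation}
When $d=1$, the choice $D(z)=\dist(z,\Gamma)$ is also allowed.

By a \emph{solution in} an open set $O\subset\R^n$ we mean a function that is continuous in $O$, lies in $W^{1,2}_{loc}(O\sm\Gamma)$, and satisfies $Lu=0$ weakly in $O\sm\Gamma$. Harmonic measure is the family of probability measures $\omega^z$ on $\Gamma$, $z\in\Omega$, such that for $f\in C_c(\Gamma)$ the function
\[
u_f(z)=\int_\Gamma f\,d\omega^z\ \text{ for } z\in\Omega,\qquad u_f=f\ \text{ on }\Gamma,
\]
is a solution in $\R^n$; see \cite[Chapter 9]{DFM2}. Its existence is needed to state the theorem, and this is all that we take from the papers above.

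We write points of $\R^n$ as $z=(x,F(x)+t)$, with $x\in\R^d$ and $t\in\R^{n-d}$, and we identify $\Gamma$ with $\R^d$ through the coordinate $x$. Cubes $Q\subset\R^d$ are open, with sides parallel to the axes. We call $\ell(Q)$ half the side length, and set
\[
T(Q)=\{z:\ x\in Q,\ |t|<\ell(Q)\}.
\]

\begin{theorem}\label{main}
Let $\tau>0$. Let $Q$ be a cube, and let $z\in\Omega$ satisfy either $z\notin T(4Q)$ or $\dist(z,\Gamma)\ge\tau\ell(Q)$. Then for every Borel set $E\subset Q$ with $\sigma(E)>0$,
\begin{equation}\label{mainest}
\omega^z(E)\ge\exp\Big(-C\,\frac{\sigma(Q)}{\sigma(E)}\Big)\,\omega^z(2Q).
\end{equation}
The measures $\omega^z$ and $\sigma$ are mutually absolutely continuous, and $d\omega^z/d\sigma$ is an $A_\infty$ weight on $Q$. All constants depend only on $n$, $d$, $\alpha$, $\Lambda$, $C_0$ and $\tau$.
\end{theorem}

Since $\sigma$ is comparable to $\H^d_{|\Gamma}$, this contains the $A_\infty$ theorem of \cite{DFM1}, with the variants mentioned there. We do not assume that $\Lambda$ is small. We do not treat general uniformly rectifiable sets.

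The key estimate says that a nonnegative solution $u$ satisfies
\[
\fint_Q\log\Big(1+\frac{u}{u(a_Q)}\Big)\,d\sigma\le C,
\]
where $a_Q$ is a corkscrew point for $Q$. If $u\ge1$ on a fixed proportion of $Q$, then $u(a_Q)$ cannot be small. This is already the $A_\infty$ property in the form in which \cite{DFM3} and \cite{Fe} state it. We also prove the change of pole inequality that gives \eqref{mainest} for distant poles, so that no boundary estimate has to be quoted.

Several ideas below are borrowed. The use of the Newtonian field is due to Feneuil \cite{Fe}, following \cite{DEM}. Lemma~\ref{geom} is a form of his geometric lemma, and as in those papers it is proved by comparison with flat measures. Lemma~\ref{planch} is a variant of the $L^2$ estimates of Dorronsoro \cite{Do} and Jones \cite{Jo}. Testing the equation against a multiple of $1/u$ goes back to Moser \cite{Mo}. The computation closest to ours is in \cite{DFM4}, where the logarithm of the Green function is integrated by parts against the Newtonian field. There the $A_\infty$ theorem is an input, used to control the boundary term. Here the solution does not vanish on $\Gamma$, and the boundary term is the quantity that we estimate. Finally, Lemma~\ref{pole} uses an iteration that is familiar from proofs of the boundary Harnack principle \cite{BB}, \cite{Ai}, \cite{DS}.

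\section{Proof of the main result}
\label{S2}

We begin with notation. Set $k=n-d-1\ge1$, $w=D^{-k}$ and $\gamma=\min(1,\alpha)$. Constants, including those implicit in $\lesssim$ and $\approx$, depend only on $n,d,\alpha,\Lambda,C_0$. The hypotheses are invariant under translations and dilations, once $\sigma$ is renormalized. By \eqref{AR}, $d\sigma=\theta(x)\,dx$ with $\theta\approx1$.

For $y\in\R^d$ and $q\in\R^{n-d}$ we have
\begin{equation}\label{cone}
|(-y,t-q)|\approx|t|+|y|\qquad\text{when }|q|\le\Lambda|y|.
\end{equation}
Hence $\dist(z,\Gamma)\approx|t|$ and, for each fixed $\beta>0$,
\begin{equation}\label{Rb}
R_\beta(z):=\int|z-\zeta|^{-d-\beta}d\sigma(\zeta)\approx|t|^{-\beta}.
\end{equation}
So $w\approx|t|^{-k}$. Since $dz=dx\,dt$, on functions of $x$ and $r=|t|$ the measure $w\,dz$ is comparable to $dx\,dr$.

The Newtonian field of $\sigma$ is
\[
X(z)=\frac1{|S^{n-1}|}\int\frac{z-\zeta}{|z-\zeta|^n}\,d\sigma(\zeta).
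\]
It is smooth in $\Omega$, and $|X|\lesssim R_k\approx w\in L^1_{loc}(\R^n)$. Its kernel has divergence equal to the Dirac mass, so by Fubini's theorem
\begin{equation}\label{divX}
\dv X=\sigma\quad\text{as distributions in }\R^n.
\end{equation}

We denote by $a_Q$ any point such that $x$ is the center of $Q$ and $|t|=\ell(Q)$. On a Whitney ball of $\Omega$, a constant multiple of $L$ is uniformly elliptic, so the classical Harnack inequality \cite{Mo} holds there. Let $u\ge0$ be a solution in $T(2Q)$, not identically zero. Then $u>0$ off $\Gamma$, and
\begin{equation}\label{harnack}
\Big|\log\frac{u(z)}{u(a_Q)}\Big|\le C\log\frac{8\ell(Q)}{|t|}\qquad\text{for }z\in T(\tfrac32Q)\sm\Gamma.
\end{equation}
Indeed, move $t$ radially until $|t|=\ell(Q)$, and then go to $a_Q$ with $|t|$ fixed, which is possible because $n-d\ge2$. This path is covered by $C\log(8\ell(Q)/|t|)$ Harnack balls. If $u\ge0$ is a solution in $\R^n$, the same argument gives \eqref{harnack} on $T(4Q)\sm\Gamma$.

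\subsection{A Carleson estimate for the Newtonian field}

We first compare averages on segments with averages on balls. For a bounded Borel function $g$ on $\R^d$, possibly matrix-valued, set
\[
e_g(x,r,y)=\int_0^1g(x+sry)\,ds-\fint_{B(x,r)}g
\]
and
\[
b_g(x,r)^2=\int_{\R^d}\frac{|e_g(x,r,y)|^2}{(1+|y|)^{d+\gamma}}\,dy.
\]
When $d=1$ we also set $b^*_g(x,r)=\sup_{|y|\le1}|y\,e_g(x,r,y)|$. This is only needed for the choice $D=\dist(\cdot,\Gamma)$.

\begin{lemma}\label{planch}
For every cube $Q$,
\[
\int_Q\int_0^{\ell(Q)}b_g(x,r)^2\,\frac{dr}r\,dx\lesssim\|g\|_\infty^2|Q|.
\]
When $d=1$, the same holds for $b^*_g$.
\end{lemma}

\begin{proof}
Let $x\in Q$ and $r<\ell=\ell(Q)$. If $g=0$ on $2Q$, then $e_g(x,r,y)=0$ for $|y|\le\ell/r$. Thus $b_g^2\lesssim\|g\|_\infty^2(r/\ell)^\gamma$ and $b_g^*=0$, and the estimate holds. Splitting $g$ in two, we may therefore assume that $g=0$ outside $2Q$. It is then enough to bound the integral over $\R^d\times(0,\infty)$ by $C\|g\|_2^2$.

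The map $g\mapsto e_g(\cdot,r,y)$ is the Fourier multiplier with symbol $m(ry\cdot\xi)-\chi(r\xi)$, where $m(a)=\int_0^1e^{isa}ds$ and $\chi(\xi)=\fint_{B(0,1)}e^{iy\cdot\xi}dy$. We have
\[
|m(a)-\one_{|a|\le1}|\lesssim\min(|a|,|a|^{-1}),\qquad
|\chi(\xi)-\one_{|\xi|\le1}|\lesssim\min(|\xi|,|\xi|^{-1}).
\]
The functions $\one_{r|y\cdot\xi|\le1}$ and $\one_{r|\xi|\le1}$ differ only for $r$ between $|\xi|^{-1}$ and $|y\cdot\xi|^{-1}$. Hence
\[
\int_0^\infty|m(ry\cdot\xi)-\chi(r\xi)|^2\,\frac{dr}r\lesssim1+\Big|\log\frac{|y\cdot\xi|}{|\xi|}\Big|.
\]
The integral of the right side against $(1+|y|)^{-d-\gamma}dy$ is finite, and by rotation invariance it does not depend on $\xi$. Plancherel's theorem gives the estimate for $b_g$.

Now let $d=1$, and set $c_j(x,r)=\frac12\int_{-1}^1g(x+rs)e^{-i\pi js}ds$. We have $y\,e_g(x,r,y)=\int_0^y(g(x+rs)-c_0)\,ds$. Integrating the Fourier series term by term and using Cauchy--Schwarz,
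\[
(b_g^*)^2\le\Big(\sum_{j\ne0}\frac{|c_j|}{|j|}\Big)^2\lesssim\sum_{j\ne0}|j|^{-1/2}|c_j|^2 .
\]
The symbol of $g\mapsto c_j(\cdot,r)$ is $\pm\sin a/(a-\pi j)$, with $a=r\xi$, and
\[
\sum_{j\ne0}|j|^{-1/2}\frac{\sin^2a}{(a-\pi j)^2}\lesssim\min(a^2,|a|^{-1/2}).
\]
(For $|a|\ge1$, treat separately the terms with $2\pi|j|<|a|$.) This is integrable against $da/|a|$, and Plancherel's theorem applies again.
\end{proof}

When $\sigma$ is flat, $X/w$ is the gradient of a multiple of the distance to $\Gamma$. On a Lipschitz graph a similar statement holds up to a Carleson error.

\begin{lemma}\label{geom}
There is a smooth function $h\approx|t|$ on $\Omega$ such that $V=w\nabla h-X$ satisfies
\begin{equation}\label{carl}
\int_{T(Q)}\frac{|V|^2}{wh}\,dz\lesssim|Q|\qquad\text{for every cube }Q.
\end{equation}
\end{lemma}

\begin{proof}
Put $p=k/\alpha$ if $D$ is given by \eqref{defL}, and $p=0$ if $D=\dist(\cdot,\Gamma)$. Define
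\[
h=c_*R_1^{\,3-2p}R_2^{\,p-2}.
\]
By \eqref{Rb}, $h\approx|t|$. To choose $c_*>0$, replace $\Gamma$ with a $d$-plane $P$ and $\sigma$ with a flat measure $\lambda\H^d_{|P}$, and write $\delta=\dist(\cdot,P)$. Then, up to positive factors that depend only on $n,d,\alpha,\beta$, the quantities $R_\beta$, $w$, $h/c_*$ and $X$ are equal to
\[
\lambda\delta^{-\beta},\qquad\lambda^p\delta^{-k},\qquad\lambda^{1-p}\delta\qquad\text{and}\qquad\lambda\delta^{-k}\nabla\delta .
\]
So there is one value of $c_*$ for which $V=0$ for all flat measures, and we fix it.

We claim that for $z=(x,F(x)+t)$ and $r=|t|$,
\begin{equation}\label{ptwise}
|V(z)|\lesssim r^{-k}\,b(x,r),\qquad\text{where }b=b_{\nabla F}+b_\theta;
\end{equation}
when $D=\dist(\cdot,\Gamma)$ we add $b^*_{\nabla F}$ to $b$. The claim gives $|V|^2/(wh)\lesssim w\,b^2/r$, so \eqref{carl} follows from Lemma~\ref{planch}.

To prove \eqref{ptwise}, translate and dilate so that $x=0$, $F(0)=0$ and $r=1$. Write $e_g(y)$ for $e_g(0,1,y)$ and $b$ for $b(0,1)$. Let $M$ and $\bar\theta$ be the averages of $\nabla F$ and $\theta$ on $B(0,1)$. The image of $\bar\theta\,dy$ under $y\mapsto(y,My)$ is a flat measure $\mu$, on a plane $P$.

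Each of $R_\alpha$, $R_1$, $R_2$, $\nabla R_1$, $\nabla R_2$, $X$ has the form $K*\sigma$, where $K$ is smooth away from the origin and homogeneous of degree at most $-d-\gamma$. With $\kappa(y)=K(-y,t-My)$,
\[
K*(\sigma-\mu)(z)=\int\big[K(-y,t-F(y))-\kappa(y)\big]\theta(y)\,dy+\int\kappa(y)(\theta(y)-\bar\theta)\,dy.
\]
For almost every $y$ we have $F(y)-My=e_{\nabla F}(y)\,y$. By \eqref{cone} and the mean value theorem, the first integrand is at most $C|e_{\nabla F}(y)|(1+|y|)^{-d-\gamma}$ in size. For the second integral, use polar coordinates $y=s\nu$. The function $s\,e_\theta(s\nu)$ is a primitive of $\theta(s\nu)-\bar\theta$, so an integration by parts in $s$ gives
\[
\int\kappa\,(\theta-\bar\theta)\,dy=-\int\big[(d-1)\kappa+y\cdot\nabla\kappa\big]\,e_\theta\,dy.
\]
Here $|\kappa|+|y\cdot\nabla\kappa|\lesssim(1+|y|)^{-d-\gamma}$ by \eqref{cone}, which also shows that there is no boundary term. By Cauchy--Schwarz,
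\[
|K*\sigma(z)-K*\mu(z)|\lesssim b .
\]
If $D=R_\alpha^{-1/\alpha}$, it follows that the values of $D(z)$ for $\sigma$ and for $\mu$ also differ by at most $Cb$. The same is true when $d=1$ and $D$ is the distance. Indeed, the points of $\Gamma$ and $P$ nearest to $z=(0,t)$ lie over $[-1,1]$, so
\[
|\dist(z,\Gamma)-\dist(z,P)|\le\sup_{|y|\le1}|F(y)-My|\le b.
\]

Finally, $V(z)$ is a fixed smooth function of $(D,R_1,R_2,\nabla R_1,\nabla R_2,X)(z)$. For both $\sigma$ and $\mu$ these arguments are bounded, and the first three are bounded below. Since $V=0$ for $\mu$, we get $|V(z)|\lesssim b$ for $\sigma$.
\end{proof}

\subsection{A Jensen-type inequality}

We come to the main step.

\begin{proposition}\label{jensen}
Let $u\ge0$ be a solution in $T(2Q)$, not identically zero. Then
\[
\fint_Q\log\Big(1+\frac u{u(a_Q)}\Big)\,d\sigma\le C.
\]
\end{proposition}

\begin{proof}
We may assume that $\ell(Q)=1$. Set $U=1+u/u(a_Q)$ and $v=\log U\ge0$. Let $\phi$ be a Lipschitz function with compact support in $T(\frac32Q)$, such that $0\le\phi\le1$, $\phi=1$ on $T(Q)$, and $|\nabla\phi|\lesssim1$. For small $\epsilon>0$, put $\eta=\min(1,(|t|/\epsilon-1)_+)$ and $\psi=\phi\eta$. Then
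\begin{equation}\label{cutoff}
\int wh|\nabla\psi|^2\lesssim\int_0^2r\,dr+\epsilon^{-2}\int_\epsilon^{2\epsilon}r\,dr\lesssim1 .
\end{equation}
The function $h\psi^2/U$ lies in $W^{1,2}$ and has compact support in $T(2Q)\sm\Gamma$. We test $LU=0$ against it and get
\[
\int w\nabla v\cdot(\psi^2\nabla h+2h\psi\nabla\psi)=\int wh\psi^2|\nabla v|^2 .
\]
Substitute $w\nabla h=X+V$ and complete the square. By \eqref{carl} and \eqref{cutoff},
\begin{align*}
-\int\psi^2X\cdot\nabla v&=\int\Big\{\psi\nabla v\cdot(\psi V+2wh\nabla\psi)-wh\,|\psi\nabla v|^2\Big\}\\
&\le\int\frac{|\psi V+2wh\nabla\psi|^2}{4wh}\le C.
\end{align*}
Since $\dv X=0$ in $\Omega$, the left side equals $\int vX\cdot\nabla(\psi^2)$. Thus
\begin{equation}\label{two}
\int v\phi^2\,X\cdot\nabla(\eta^2)+\int v\eta^2\,X\cdot\nabla(\phi^2)\le C.
\end{equation}
By \eqref{harnack} and $|X|\lesssim w$, the second integral is at most $C\int_0^2\log(8/r)\,dr\le C$ in absolute value.

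The measures $X\cdot\nabla(\eta^2)\,dz=\dv(\eta^2X)$ have mass at most $C$ in $T(2Q)$. As $\epsilon\to0$, $\eta^2X\to X$ in $L^1_{loc}$, so by \eqref{divX} these measures tend to $\sigma$ as distributions, and hence weakly. Since $v\phi^2$ is continuous with compact support in $T(2Q)$, the first integral in \eqref{two} tends to $\int v\phi^2d\sigma$. Therefore $\int_Qv\,d\sigma\le C$.
\end{proof}

If $u$ is as in the proposition and $u\ge1$ on a Borel set $E\subset Q$ with $\sigma(E)>0$, then $\sigma(E)\log(1/u(a_Q))\le C\sigma(Q)$. That is,
\begin{equation}\label{lower}
u(a_Q)\ge\exp\big(-C\sigma(Q)/\sigma(E)\big).
\end{equation}

\subsection{Distant poles and the $A_\infty$ property}

It remains to pass from $a_Q$ to other poles.

\begin{lemma}\label{pole}
If $u\ge0$ is a solution in $\R^n$, then
\begin{equation}\label{poleest}
u(a_Q)\,\omega^z(2Q)\le Cu(z)
\end{equation}
for all $z\in\Omega\sm T(4Q)$.
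\end{lemma}

\begin{proof}
We may assume that $Q=(-1,1)^d$ and $u(a_Q)=1$. Put $\rho(z)=\max(|x|_\infty,|t|)$, so that $T(sQ)=\{\rho<s\}$. Let $v=u_f$, where $f\in C_c(2Q)$ and $0\le f\le1$. It suffices to show that $v\le Cu$ on $\{\rho\ge4\}$.

There is a constant $c\in(0,1)$ with the following property. If $U\ge0$ is a solution in $\{\rho>s\}$, and $U\ge m$ on $\Gamma\cap\{\rho>s\}$, then at points of $\{\rho>s\}$
\begin{equation}\label{growth}
U(z)\ge cm\qquad\text{whenever }2|t|\le\rho(z)-s.
\end{equation}
Indeed, suppose that $m>0$ and $t\ne0$, and let $Q'$ be the cube with center $x$ and $\ell(Q')=|t|$. Since $|x|_\infty=\rho(z)$, we have $T(2Q')\subset\{\rho>s\}$. So \eqref{lower} applies to $U/m$, with $E=Q'$ and $a_{Q'}=z$.

We first check that $v\to0$ at infinity. For $s\ge2$ let $m(s)=\sup_{\rho\ge s}v$, and apply \eqref{growth} to $U=m(s)-v$. We get $U\ge c\,m(s)$ where $\rho\ge2s$ and $|t|\le\rho/4$. Any other point of $\{\rho\ge2s\}$ is joined to one of these by a path of length at most $C\rho$, on which $\rho$ is constant and $|t|\ge\rho/4$. By Harnack's inequality, $m(2s)\le(1-c')m(s)$ for some $c'>0$. Hence $m(s)\to0$.

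By \eqref{harnack}, $u\gtrsim|t|^N$ on $T(4Q)$ for some constant $N$. Set $s_0=2$, $A_0=0$, and
\[
s_j=s_{j-1}+j^{-2},\qquad A_j=A_{j-1}+C_1j^{2N}(1-c)^{j-1},
\]
where $C_1$ is a large constant. Then $s_j<4$ and $A_j\le C$. The lemma follows by letting $j\to\infty$ in
\begin{equation}\label{induct}
v\le A_ju+(1-c)^j\qquad\text{on }\{\rho\ge s_j\},
\end{equation}
which we prove by induction. It is clear for $j=0$.

Assume it for $j-1$. Put $m=(1-c)^{j-1}$ and $U=A_{j-1}u+m-v$, and let $\rho(z)=s_j$. If $2|t|\le j^{-2}$, then $U(z)\ge cm$ by \eqref{growth}. Otherwise $m\le(A_j-A_{j-1})u(z)$, by the choice of $C_1$. In both cases the inequality in \eqref{induct} holds at $z$. It also holds on $\Gamma\cap\{\rho\ge s_j\}$, where $v=0$, and near infinity. The maximum principle now gives \eqref{induct}. Only the interior maximum principle is needed here, because for $\epsilon>0$ the part of $\{\rho\ge s_j\}$ where the inequality fails by at least $\epsilon$ is a compact subset of $\Omega\cap\{\rho>s_j\}$.
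\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Constants may now depend on $\tau$. The inequality \eqref{poleest} holds for every pole $z$ allowed in the theorem: use Lemma~\ref{pole} if $z\notin T(4Q)$, and \eqref{harnack} otherwise. Let $E\subset Q$ be compact with $\sigma(E)>0$, and let $f\in C_c(\Gamma)$ satisfy $f\ge\one_E$. By \eqref{poleest} and \eqref{lower},
\[
\int f\,d\omega^z\ge C^{-1}u_f(a_Q)\,\omega^z(2Q)\ge C^{-1}\exp\big(-C\sigma(Q)/\sigma(E)\big)\,\omega^z(2Q).
\]
Take the infimum over $f$, and absorb $C^{-1}$ in the exponential. This proves \eqref{mainest} for compact sets, and by inner regularity for Borel sets.

Fix $z\in\Omega$. Every cube is allowed for some $\tau$, and $\omega^z(2Q)>0$ when $Q$ is large. So \eqref{mainest} gives $\sigma\ll\omega^z$. Conversely, let $Z$ be a Borel set with $\sigma(Z)=0$. By \eqref{mainest} with $\tau=1$, $\omega^z(Q\sm Z)\ge e^{-C}\omega^z(Q)$ for all small cubes $Q$. Thus $Z$ has no point of density for $\omega^z$, and $\omega^z(Z)=0$ by the Lebesgue--Besicovitch theorem.

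Finally, if $Q$ and $z$ are as in the theorem, then so are $Q'$ and $z$ for every cube $Q'\subset Q$. Hence, for $0<\beta<1$ and Borel sets $E\subset Q'$,
\[
\sigma(E)\ge\beta\,\sigma(Q')\quad\Longrightarrow\quad\omega^z(E)\ge e^{-C/\beta}\,\omega^z(Q').
\]
This is the $A_\infty$ condition on $Q$; see \cite{CF} for its equivalent forms.
\end{proof}

\end{document}
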